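\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathabx,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\s}{\mathfrak s}
\newcommand{\uu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fq}{\mathfrak q}
\newcommand{\TT}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathcal B}
\newcommand{\ta}{\hat\tau}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\hmred}{HM^{\rm red}}
\newcommand{\lsw}{\lambda_{\rm SW}}
\newcommand{\lfo}{\lambda_{\rm FO}}
\DeclareMathOperator{\Lef}{Lef}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SWF}{SWF}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
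\newtheorem{pro}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}

\title{Monopole Lefschetz numbers and Floer spectra of cyclic group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tau$ be an orientation preserving diffeomorphism of finite order of a rational homology 3-sphere $\Sigma$. We compute the Lefschetz number of $\tau$ on the reduced monopole Floer homology of $\Sigma$, in each invariant spin$^c$ structure, with no assumption on the quotient or on the branch set. The formula has a homotopy theoretic refinement: the fixed point sets of the lifts of $\tau$ on the Seiberg--Witten Floer spectrum of $\Sigma$ are Floer spectra of the manifold $\Sigma/\tau$. Both results are proved by smoothing the cone singularities of the quotient with uniform estimates. We use them (1) to compute $\lsw$ for every finite order mapping torus with the homology of $S^1\times S^3$; (2) to prove a sharp Smith inequality for cyclic branched covers of prime power degree; (3) to compute the Fr{\o}yshov invariants of all invariant spin$^c$ structures on $L$-space cyclic branched covers of links.
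\end{abstract}

\maketitle

\section{Introduction}
The mapping class group of a rational homology 3-sphere acts on its reduced monopole Floer homology \cite{KM}. For diffeomorphisms of finite order, the Lefschetz number of this action has been computed in three situations. Free actions on integral homology spheres are covered by Ruberman and Saveliev \cite{RS} together with \cite{LRS1}. Lin, Ruberman, and Saveliev treated double branched covers of links in $S^3$, after summing over spin structures \cite{LRS2}, and cyclic branched covers of knots in integral homology spheres \cite{LRS3}. They anticipated in \cite{LRS2} that a formula should exist for every finite order diffeomorphism of every rational homology sphere. This paper finds that formula and proves it.

Let $\Sigma$ be an oriented rational homology sphere, $\tau$ an orientation preserving diffeomorphism of order $n$, and $G=\langle\tau\rangle$. The quotient $Y=\Sigma/G$ is a rational homology sphere. The projection $\pi:\Sigma\to Y$ is branched over a possibly empty link $L$. We orient its components $K_j$ and denote their branching orders by $n_j\ge2$. The formula has three ingredients.

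The first is a signature defect. Choose a compact oriented 4-dimensional $G$-manifold $W$, without closed components, whose boundary is $m\ge 1$ copies of $\Sigma$. Set
\begin{equation}\label{E:sigma}
\sigma(\tau)=\frac1m\sum_{1\ne\gamma\in G}\Big(\sum_F e(F)\csc^2\frac{\theta_F}2-\sum_x\cot\frac{\theta_x}2\cot\frac{\theta'_x}2-\sign(\gamma,W)\Big).
\end{equation}
Here $F$ and $x$ run over the fixed surfaces and isolated fixed points of $\gamma$, and the $\theta$'s are the rotation angles. The normal Euler number $e(F)\in\Q$ is taken relative to the preimages of the rational longitudes of the knots $K_j\subset Y$. Section \ref{S:eta} shows that $W$ exists and that $\sigma(\tau)$ does not depend on it.

The second ingredient comes from a spin$^c$ structure $\s$ with $\tau^*\s=\s$. Fix an invariant metric and a spin$^c$ connection $A^\flat$ with flat determinant. Exactly $n$ lifts $\ta$ of $\tau$ to the spinor bundle preserve $A^\flat$ and satisfy $\ta^n=1$; call this set $\TT(\s)$. Let $\gamma_j\in G$ be the element that fixes $\pi^{-1}(K_j)$ and turns its normal planes through $2\pi/n_j$. Let $R_j\in{\rm Spin}(3)$ be obtained by lifting the path of rotations through the angles from $0$ to $2\pi/n_j$. In the action of $G$ generated by $\ta$, the element $\gamma_j$ acts on the spinors along $\pi^{-1}(K_j)$ as $-e^{-2\pi i\alpha_j}R_j$, for a unique \emph{weight}
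\begin{equation}\label{E:weights}
\alpha_j=\alpha_j(\ta)\in\Big\{\,\frac{2d+1-n_j}{2n_j}\ \Big|\ d=0,\dots,n_j-1\Big\}.
\end{equation}
We define
\[
\kappa(\tau,\s)=\frac18\,\sigma(\tau)-\sum_{\ta\in\TT(\s)}\ \sum_{j<k}\alpha_j(\ta)\,\alpha_k(\ta)\,\lk(K_j,K_k).
\]

Finally, each lift $\ta$ determines a spin$^c$ structure $\uu(\ta)$ on the manifold $Y$; see Section \ref{S:descent}. We write
\[
\lambda(Y,\uu)=\chi(\hmred(Y,\uu))+h(Y,\uu),
\]
where $h$ is the Fr{\o}yshov invariant. This number is a classical invariant \cite{MW,Nic,Rus}. Its average over $\uu$ is the Casson--Walker invariant $\lambda(Y)$, normalized to extend Casson's invariant with $\lambda(\Sigma(2,3,5))=-1$, and $\lambda(Y)-\lambda(Y,\uu)$ is the Turaev torsion. Floer homology has rational coefficients unless stated otherwise, and its mod $2$ grading is the one in which the tower of $\widecheck{HM}$ is even.

\begin{introthm}\label{T:A}
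Let $\tau$ be an orientation preserving diffeomorphism of finite order of a rational homology sphere $\Sigma$, and let $\tau^*\s=\s$. Then
\[
\Lef\big(\tau_*\,|\,\hmred(\Sigma,\s)\big)=\sum_{\ta\in\TT(\s)}\lambda(Y,\uu(\ta))+\kappa(\tau,\s)-h(\Sigma,\s).
\]
\end{introthm}

The torsions and the linking numbers cancel in the sum over $\s$.

\begin{introcor}\label{C:B}
There are $N=\frac1n\,|H_1(Y;\Z)|\prod_j n_j$ invariant spin$^c$ structures on $\Sigma$, and
\[
\Lef\big(\tau_*\,|\,\hmred(\Sigma)\big)=N\Big(n\,\lambda(Y)+\frac18\,\sigma(\tau)\Big)-\sum_{\tau^*\s=\s}h(\Sigma,\s).
\]
\end{introcor}

For a knot in an integral homology sphere, $N=1$ and $\sigma(\tau)$ is the sum of the Tristram--Levine signatures, which gives the main theorem of \cite{LRS3}. For a double cover of $S^3$, the number $\sigma(\tau)$ is the Murasugi signature, which gives the main theorem of \cite{LRS2}. Our proof uses neither result.

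The method also computes the invariant $\lsw$ of Mrowka, Ruberman, and Saveliev \cite{MRS}. Here $\Sigma$ need not be a rational homology sphere.

\begin{introthm}\label{T:C}
Let $\tau$ be an orientation preserving diffeomorphism of order $n$ of a closed oriented 3-manifold $\Sigma$, and suppose that its mapping torus $X$ has the integral homology of $S^1\times S^3$. With the product orientation and the homology orientation given by $X\to S^1$,
\[
-\lsw(X)=n\,\lambda(\Sigma/\tau)+\frac18\,\sigma(\tau).
\]
\end{introthm}

This was known for free actions on integral homology spheres \cite{RS}, and for covers of an integral homology sphere branched over a knot. The latter case is due to Ma \cite{Ma} and, when $b_1(\Sigma)=0$, also to \cite{LRS3}.

\subsection{Motivation}
A Lefschetz number should be the Euler characteristic of a fixed point set. In Floer theory, the relevant space is the Conley index $I$ from which Manolescu \cite{Man} builds the spectrum $\SWF(\Sigma,\s)$. The circle and the lifts $\ta$ act on it \cite{BH,LM2}. For free actions, Lidman and Manolescu \cite{LM2} observed that $I^{\ta}$ is a Conley index for $Y$. In general it is a Conley index for the quotient \emph{orbifold}. Chen \cite{Chen} showed that the numerical Seiberg--Witten invariants of a 3-orbifold with $b_1\ge1$, singular along a link, are determined by those of the underlying manifold. We prove the corresponding statement for Floer homotopy types.

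\begin{introthm}\label{T:D}
Under the hypotheses of Theorem \ref{T:A}, there are $S^1$-equivariant stable equivalences
\[
I\simeq S^{k\R+m\CC}\wedge\SWF(\Sigma,\s),\qquad I^{\ta}\simeq S^{k'\R+m(\ta)\CC}\wedge\SWF(Y,\uu(\ta))
\]
for all $\ta\in\TT(\s)$. Here $k,k'$ are integers, and the rational numbers $m$, $m(\ta)$ satisfy $m-\sum_{\ta}m(\ta)=\kappa(\tau,\s)$.
\end{introthm}

Kang, Park, and Taniguchi \cite{KPT} introduced fixed point spectra of this kind as invariants of knots in $S^3$. By Theorem \ref{T:D}, the spaces $I^{\ta}$ are stably spheres in that case.

\subsection{Applications}
Smith theory turns Theorem \ref{T:D} into rank inequalities. Below, $\widetilde{HM}$ is the homology of the mapping cone of $U$, which is isomorphic to the Heegaard Floer group $\widehat{HF}$.

\begin{introthm}\label{T:E}
Under the hypotheses of Theorem \ref{T:A}, let $n$ be a power of a prime $p$. Take all Floer groups and Fr{\o}yshov invariants over $\F_p$. Then
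\begin{multline*}
\dim\hmred(\Sigma,\s)\ \ge\ \sum_{\ta\in\TT(\s)}\dim\hmred(Y,\uu(\ta))\\
+\Big|\,h(\Sigma,\s)-\sum_{\ta\in\TT(\s)}h(Y,\uu(\ta))-\kappa(\tau,\s)\Big|,
\end{multline*}
and $\dim\widetilde{HM}(\Sigma,\s)\ge\dim\widetilde{HM}(Y,\uu(\ta))$ for every $\ta$. If $\Sigma$ is an $L$-space over $\F_p$, then so is $Y$.
\end{introthm}

In particular, $\dim\hmred(\Sigma,\s)\ge n\cdot\dim\hmred(Y)$ when $Y$ is an integral homology sphere. For unbranched covers, \cite{LM2} proves the second inequality, and the first with a single term $\dim\hmred(Y,\uu(\ta))$ on the right. Hendricks, Lidman, and Lipshitz \cite{HLL} proved the $\widehat{HF}$ inequality for double covers branched over null-homologous links, with no restriction on $b_1$. They asked whether the link has to be null-homologous, and they proposed comparing monopoles on the orbifold and on the manifold. Theorems \ref{T:D} and \ref{T:E} answer both points for rational homology spheres. For $\Z/p$ localization in Lagrangian Floer theory, see \cite{BLM}.

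Our second application concerns links.

\begin{introcor}\label{C:F}
Let $L$ be an oriented link in an integral homology sphere $Y$ whose $n$-fold cyclic branched cover $\Sigma$ is a rational homology sphere. The invariant spin$^c$ structures $\s_d$ are indexed by the vectors $d=(d_j)$ with entries in $\Z/n$, modulo $(1,\dots,1)$. If $d_{jk}\in\{0,\dots,n-1\}$ represents $d_j-d_k$, then
\begin{multline*}
\Lef\big(\tau_*\,|\,\hmred(\Sigma,\s_d)\big)+h(\Sigma,\s_d)\\
=n\,\lambda(Y)+\frac18\sum_{m=1}^{n-1}\sign_{m/n}(L)+\sum_{j<k}\frac{d_{jk}(n-d_{jk})}{2n}\,\lk(K_j,K_k).
\end{multline*}
\end{introcor}

When $\Sigma$ is an $L$-space, this computes every $h(\Sigma,\s_d)$. For $n=2$ and $Y=S^3$, the structure $\s_0$ is the spin structure determined by the orientation of $L$, and we get $h(\Sigma,\s_0)=\sign(L)/8$. Lisca and Owens \cite{LO} proved the Heegaard Floer form of this identity for quasi-alternating links, and \cite{LRS2} gives its sum over all orientations.

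Every diffeomorphism of a closed hyperbolic 3-manifold is isotopic to an isometry \cite{GMT}, so for hyperbolic $\Sigma$ Theorem \ref{T:A} covers all orientation preserving mapping classes. We do not treat mapping classes of infinite order. Nor do we prove new cases of the conjecture $\lfo=-\lsw$ of \cite{MRS,LRS2}: Theorem \ref{T:C} computes only its Seiberg--Witten side.

\subsection{An outline of the proof}
We round off the cone singularity of the quotient at scale $\ep$, and spread the holonomy of the spin$^c$ connection over the same region. As in \cite{LRS3}, positive scalar curvature is used to dominate the curvature of the connection. The key point here is that the curvature of the cone itself suffices for \emph{all} the weights \eqref{E:weights}. The Weitzenb\"ock estimates are then uniform as $\ep\to0$, and no gluing theorem is needed.

Section \ref{S:smooth} proves these estimates. Section \ref{S:count} expresses the Lefschetz number through counts of orbifold monopoles, and shows that smoothing does not change the counts. Section \ref{S:eta} compares the index theoretic correction terms; this is where $\kappa$ appears. Theorems \ref{T:A} and \ref{T:C} are proved in Section \ref{S:proof}, Theorem \ref{T:D} in Section \ref{S:spectra}, and the applications in Section \ref{S:apps}.

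\section{Smoothing the quotient orbifold}\label{S:smooth}
In Sections \ref{S:smooth}--\ref{S:eta}, unless stated otherwise, $\Sigma$ is a closed connected oriented 3-manifold and only $Y$ is assumed to be a rational homology sphere. We are given $\s$ with spinor bundle $S$, and a connection $A^\flat$ with flat determinant for which $\TT(\s)$ is non-empty. The elements of $\TT(\s)$ differ by $n$-th roots of unity, so every spinor is uniquely a sum of spinors fixed by the various $\ta$.

If $b_1(\Sigma)=0$, these data exist for every invariant $\s$. Indeed, $A^\flat$ is unique up to gauge, so some lift preserves it. The $n$-th power of that lift is a constant, which we can scale to $1$.

\subsection{Metrics and spin$^c$ structures}\label{S:descent}
Choose an invariant metric $g$ on $\Sigma$ whose quotient $g_0$ has the form
\[
g_0=n_j^2\,dr^2+r^2d\theta^2+dz^2,\qquad r<4,\quad\theta,z\in\R/2\pi\Z,
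\]
on a tube around each $K_j$. The tubes have disjoint closures, and we smooth $Y$ by declaring $(r,\theta)$ to be polar coordinates. Let $K_j'$ be a parallel of $K_j$ along which $r$ and $\theta$ are constant.

Fix a smooth non-decreasing function $\psi$ that is $0$ near $0$ and $1$ on $[1,\infty)$. Put $\psi_\ep(r)=\psi(r/\ep)$ for $0<\ep\le1$, and $\psi_0=1$. Let $g_\ep$ equal $g_0$ outside the tubes, and
\[
g_\ep=\big(1-(1-1/n_j)\,\psi_\ep\big)^{-2}dr^2+r^2d\theta^2+dz^2
\]
inside. For $\ep>0$ these are smooth metrics on $Y$, uniformly bi-Lipschitz to one another. The Gauss curvature $\mathcal K_\ep$ of a meridian disk is given by
\begin{equation}\label{E:gauss}
\mathcal K_\ep\,d{\rm area}=(1-1/n_j)\,d\psi_\ep\wedge d\theta\ \ge\ 0.
\end{equation}
We identify the bundles of forms and spinors for different $\ep$ over $Y-L$ by using, on the tubes, the orthonormal frames proportional to $(\partial_r,\partial_\theta,\partial_z)$.

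Fix $\ta\in\TT(\s)$. The quotient $S/G$ is a spinor bundle over $Y-L$. Its connection is flat on each punctured tube, with meridional holonomy the inverse of the action of $\gamma_j$, namely $-e^{2\pi i\alpha_j}R_j^{-1}$. Let $S_j$ be the spinor bundle of a spin structure on the solid tube. By \eqref{E:gauss}, its holonomy around a meridian with $r\ge\ep$ is the lift of the rotation through $2\pi(1-1/n_j)$, which is $-R_j^{-1}$. Hence $S/G=S_j\otimes E_j$ on the punctured tube, where $E_j$ is a flat line bundle with meridional holonomy $e^{2\pi i\alpha_j}$. Trivialize $E_j$ so that its connection is the case $\ep=0$ of
\begin{equation}\label{E:conn}
d-i\alpha_j\,\psi_\ep\,d\theta+i\,t_j\,dz,\qquad t_j\in\R.
\end{equation}
Two such trivializations differ by a constant times a power of $e^{iz}$, so they define the same extension of $E_j$ across $K_j$. The resulting spin$^c$ structure on $Y$ is $\uu(\ta)$. For $\ep>0$, formula \eqref{E:conn} defines a smooth connection $A^\flat_\ep$ for it.

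\begin{lem}\label{L:bij}
This construction is a bijection from the isomorphism classes of $G$-equivariant spin$^c$ structures on $\Sigma$ to the pairs $(\uu,\alpha)$, where $\uu$ is a spin$^c$ structure on $Y$ and $\alpha=(\alpha_j)$ satisfies \eqref{E:weights}. The elements of $\TT(\s)$ are pairwise non-isomorphic.
\end{lem}

\begin{proof}
The invariant real cohomology of $\Sigma$ vanishes in degrees $1$ and $2$. Thus an equivariant spin$^c$ structure has an invariant connection with flat determinant, unique up to invariant gauge transformations, and the construction applies to it. It also follows that an isomorphism between two elements of $\TT(\s)$ can be chosen to preserve $A^\flat$. It is then a constant, and the two lifts coincide.

Given $(\uu,\alpha)$, there is a connection for $\uu$, unique up to gauge, which has the form \eqref{E:conn} with $\ep=1$ on the tubes and has flat determinant elsewhere. Set $\ep=0$ and pull back to $\Sigma-\pi^{-1}(L)$. The result is flat near $\pi^{-1}(L)$, with meridional holonomies $(-e^{2\pi i\alpha_j}R_j^{-1})^{n_j}=1$. So it extends uniquely over $\Sigma$, together with its $G$-action. This is the inverse construction.
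\end{proof}

Choose an imaginary 1-form $b$ on $Y$, supported outside the tubes, such that the Dirac operator $D_A$ of $A=A^\flat+\pi^*b$ is invertible on $\Sigma$. To see that $b$ exists, write $\rho$ for Clifford multiplication and $q(\phi)=\rho^{-1}(\phi\phi^*)_0$. A non-zero kernel contains some $\phi\neq0$ fixed by a lift. Let $\beta\ge0$ be a non-zero invariant function supported away from the tubes. The form $\beta q(\phi)$ is invariant, and $\langle\rho(\beta q(\phi))\phi,\phi\rangle_{L^2}>0$ by unique continuation. Adding a small multiple of this form lowers the dimension of the kernel, and we repeat. Set $A_\ep=A_\ep^\flat+b$.

\subsection{Linear estimates}
Let $D_\ep$ be the Dirac operator of $(g_\ep,A_\ep)$. Let $B_\ep(f,a)=(d^*a,\,df+*da)$ be the odd signature operator on $i\Omega^0\oplus i\Omega^1$, and put $P_\ep=B_\ep\oplus D_\ep$. For $\ep=0$ we mean the operators on $\Sigma$, restricted to $\ta$-invariant sections.

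After multiplying sections by the square root of the ratio of volume forms, all the $P_\ep$ are self-adjoint operators on a single Hilbert space $L^2$. The multiplier is uniformly bounded above and below, and equals $1$ for $r\ge\ep$. We write $\|\cdot\|_p$ for the $L^p$ norm. Constants $C$ do not depend on $\ep$.

In the Weitzenb\"ock formula $P_\ep^2=\nabla^*\nabla+\mathcal R_\ep$ we have
\begin{equation}\label{E:weitz}
\mathcal R_\ep\ge-C.
\end{equation}
Indeed, nothing depends on $\ep$ outside the tubes. Inside, the Ricci curvature is non-negative. On spinors, \eqref{E:gauss} and \eqref{E:conn} show that the eigenvalues of $\mathcal R_\ep$ are
\[
\Big(\frac12\pm\frac{\alpha_j}{1-1/n_j}\Big)\,\mathcal K_\ep.
\]
These are non-negative, because \eqref{E:weights} gives $|\alpha_j|\le\frac12(1-1/n_j)$.

\begin{lem}\label{L:linear}
The following hold for $\ep\in[0,1]$.
\begin{enumerate}
\item $\|x\|_6+\|\nabla x\|_2\le C\,(\|P_\ep x\|_2+\|x\|_2)$.
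\item $P_\ep$ has at most $C(1+\mu)^3$ eigenvalues in $[-\mu,\mu]$.
\item The resolvents $(P_\ep\pm i)^{-1}$ of the complexified operators are norm continuous in $\ep$.
\end{enumerate}
\end{lem}

\begin{proof}
The bound on $\nabla x$ follows from \eqref{E:weitz}. The $L^6$ bound then follows from Kato's inequality and the scalar Sobolev inequality, whose constant is uniform for bi-Lipschitz metrics. Semigroup domination \cite{HSU} and \eqref{E:weitz} give $\Tr e^{-tP_\ep^2}\le Ce^{Ct}\Tr e^{-t\Delta_\ep}$, where $\Delta_\ep$ is the scalar Laplacian. By min-max, the eigenvalues of the operators $\Delta_\ep$ are uniformly comparable. Taking $t=(1+\mu)^{-2}$ proves (2). At $\ep=0$, both statements are standard facts on $\Sigma$.

In (3), only continuity at $0$ needs proof. Invariant smooth sections that vanish near $\pi^{-1}(L)$ form a core for $P_0$, by the logarithmic cutoff in codimension two. For such a section, $P_\ep x=P_0x$ once $\ep$ is small. Hence $T_\ep=(P_\ep\pm i)^{-1}$ and its adjoint converge strongly to $T_0$ and its adjoint.

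Now let $\ep_\nu\to0$, and let $y_\nu$ be unit vectors converging weakly to $y$. Then $T_{\ep_\nu}y_\nu\to T_0y$ weakly. By (1), this sequence is bounded in $L^2_1$ on compact subsets of $Y-L$, and in $L^6$ on $Y$. Rellich's theorem and H\"older's inequality show that it converges in $L^2$. Also $T_0y_\nu\to T_0y$, since $T_0$ is compact. So $(T_{\ep_\nu}-T_0)y_\nu\to0$ for every such sequence, which proves norm convergence.
\end{proof}

The kernel of $P_0$ consists of the constant functions. By (3), there is $\ep_0>0$ such that the same holds for $P_\ep$ with $\ep\le\ep_0$, and the other eigenvalues stay uniformly away from zero. From now on $\ep\in[0,\ep_0]$.

Let $V_\ep=\ker d^*\oplus L^2(S)$ be the Coulomb slice, where $d^*$ acts on 1-forms. Let $\Pi_\ep$ be the orthogonal projection onto it, and $l_\ep=P_\ep|_{V_\ep}$. Interpolation and Lemma \ref{L:linear} give
\begin{equation}\label{E:interp}
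\|x\|_4\le C\,\|x\|_2^{1/4}\,\|l_\ep x\|_2^{3/4},\qquad x\in V_\ep.
\end{equation}
Denote by $V_\ep^\mu$ the spectral subspace of $l_\ep$ for $[-\mu,\mu]$, and by $p^\mu_\ep$ the orthogonal projection onto it.

The operators $p_\ep^\mu$ and $l_\ep^{\pm1}p_\ep^\mu$ are norm continuous, as maps $L^2\to L^4$, at every $\ep$ where $\pm\mu$ are not eigenvalues of $P_\ep$. To see this, note that the spectral subspace of $P_\ep$ varies continuously and splits into functions, 1-forms, and spinors. Its exact 1-forms are the image of its functions under $P_\ep$, so its coclosed 1-forms vary continuously too. This gives continuity into $L^2$, and we interpolate with the uniform $L^6$ bound.

\begin{lem}\label{L:tail}
If $x,y:\R\to V_\ep$ are continuous and bounded in $L^2$, and $\dot x+l_\ep x=y$, then for all $\mu>0$
\[
\sup_t\|(1-p_\ep^\mu)\,x(t)\|_4\le C\mu^{-1/4}\sup_t\|y(t)\|_2.
\]
In particular, $\sup\|x\|_4\le C\sup\|y\|_2$.
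\end{lem}

\begin{proof}
Solving in an eigenbasis gives $x=\mathcal G*y$. On the $\lambda$-eigenspace, $\mathcal G(t)$ is $\pm e^{-|\lambda t|}$ if $\lambda t>0$, and zero otherwise. On the complement of $V_\ep^\mu$ we have $\|\mathcal G(t)\|\le e^{-\mu|t|}$ and $\|l_\ep\mathcal G(t)\|\le|t|^{-1}$. By \eqref{E:interp}, the norm of $\mathcal G(t):L^2\to L^4$ there is at most $C|t|^{-3/4}e^{-\mu|t|/4}$. Integrate in $t$. For the last assertion, take $\mu$ below the spectral gap.
\end{proof}

Constant solutions show that
\begin{equation}\label{E:high}
\|l_\ep^{-1}(\Pi_\ep-p_\ep^\mu)\|_{L^2\to L^4}\le C\mu^{-1/4}.
\end{equation}
It follows that $l_\ep^{-1}\Pi_\ep:L^2\to L^4$ is norm continuous in $\ep$.

\subsection{An a priori bound}
The Chern--Simons--Dirac functional $\LL_\ep$ based at $A_\ep$ has gradient $l_\ep+\Pi_\ep c_\ep$ on $V_\ep$, where $c_\ep(a,\phi)=(q(\phi),\rho(a)\phi)$. The Seiberg--Witten flow in Coulomb gauge \cite{Man,LM2} is
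\begin{equation}\label{E:flow}
\dot x=-\big(l_\ep x+\Pi_\ep\tilde c_\ep(x)\big),\qquad\tilde c_\ep(a,\phi)=c_\ep(a,\phi)+(0,\xi\phi).
\end{equation}
Here $\xi$ has mean zero and $d\xi$ is the exact part of $q(\phi)$. Equivalently, $\xi$ is the function component of $B_\ep^{-1}(0,q(\phi))$. Critical points of $\LL_\ep$ are constant solutions of \eqref{E:flow}, because $q(\phi)$ is coclosed when $\phi$ is harmonic.

Both $c_\ep$ and $\tilde c_\ep$ come from uniformly bounded multilinear maps from $L^4$ to $L^2$, and both are jointly continuous in $(\ep,x)$. This follows from H\"older's inequality, dominated convergence, and the continuity of $B_\ep^{-1}:L^2\to L^4$ given by Lemma \ref{L:linear}.

\begin{lem}\label{L:apriori}
There is $R_0$, independent of $\ep$, such that every continuous bounded solution $x:\R\to V_\ep\cap L^4$ of \eqref{E:flow} satisfies $\|x(t)\|_4<R_0$ for all $t$.
\end{lem}

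\begin{proof}
First fix $\ep$. The term $\tilde c_\ep(x)$ is bounded in $L^2$, and convolution with $\mathcal G$ gains any number of derivatives less than one. Multiplication maps $L^2_s\times L^2_s$ to $L^2_{2s-3/2}$ for $3/4\le s<3/2$, and $\xi$ is at least as regular as $\phi$. By iteration, $x$ is smooth and bounded in every Sobolev norm.

Write $x=(a,\phi)$. Equation \eqref{E:flow} is the four-dimensional Seiberg--Witten equation for $A_\ep+a+\xi\,dt$, perturbed by the curvature of $A_\ep$. The Weitzenb\"ock formula on $\R\times Y$, or on $\R\times\Sigma$ if $\ep=0$, reads $\nabla^*\nabla\phi+\mathcal R_\ep\phi+\frac12|\phi|^2\phi=0$. By \eqref{E:weitz},
\[
d^*d\,|\phi|^2\le C|\phi|^2-|\phi|^4.
\]
A limit of time translates of $|\phi|^2$ satisfies the same inequality and attains the supremum. The maximum principle gives $|\phi|^2\le C$. Finally, Lemma \ref{L:tail} applied to the equation for $a$ bounds $\|a\|_4$ uniformly.
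\end{proof}

\section{Counting monopoles}\label{S:count}

\subsection{A finite dimensional reduction}\label{S:reduction}
We use the saddle point reduction of Amann and Zehnder \cite{AZ}. By Lemma \ref{L:apriori}, there is $R_1$ with $\|l_\ep x\|_2<R_1$ for all critical points $x$ of all the $\LL_\ep$. Take $\Lambda$ large, with $\pm\Lambda$ not in the spectrum of $P_0$, and let
\[
\BB_\ep=\{\,y\in V_\ep^\Lambda\mid\|l_\ep y\|_2<R_1\}.
\]
This set is bounded in $L^4$ independently of $\ep$ and $\Lambda$. By \eqref{E:high}, for large $\Lambda$ and $y\in\BB_\ep$ the map
\[
v\longmapsto-l_\ep^{-1}(\Pi_\ep-p_\ep^\Lambda)\,c_\ep(y+v)
\]
is a uniform contraction of the unit ball of $L^4$. Let $v_\ep(y)$ be its fixed point. The smooth $S^1$-invariant function $f_\ep(y)=\LL_\ep(y+v_\ep(y))$ has gradient
\begin{equation}\label{E:grad}
l_\ep y+p_\ep^\Lambda\,c_\ep(y+v_\ep(y)).
\end{equation}
Again by \eqref{E:high}, every critical point of $\LL_\ep$ has the form $y+v_\ep(y)$. So $f_\ep$ and $\LL_\ep$ have the same critical points.

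The only reducible critical point is $0$. Any other critical point has $\|x\|_4\ge1/C$, because $\|x\|_4\le C\|x\|_4^2$. Thus the critical set of $f_\ep$ in the irreducible part $\BB_\ep^*/S^1$ is compact. Let $V_\ep^-\subset V_\ep^\Lambda$ be the negative spectral subspace, and define
\[
e_\ep(\ta)=(-1)^{\dim V_\ep^-}\cdot\big(\text{total index of }\operatorname{grad}f_\ep\text{ on }\BB^*_\ep/S^1\big).
\]

The high frequency block of the Hessian of $\LL_\ep$ is joined to that of $l_\ep$ through invertible operators, and its Schur complement is the Hessian of $f_\ep$. Hence a critical orbit $\fa$ is non-degenerate for one function exactly when it is for the other. The spectral flow from the reducible to $\fa$ is represented, up to sign, by the virtual vector space $N_\fa-V_\ep^-$, where $N_\fa$ is the negative space of the Hessian of $f_\ep$. So after any small non-degenerate perturbation, $e_\ep(\ta)$ is the number of irreducible monopoles counted by the parity of the spectral flow.

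\begin{pro}\label{P:count}
For all small $\ep$, we have $e_\ep(\ta)=e_0(\ta)$.
\end{pro}

\begin{proof}
For small $\ep$, the projection $p^\Lambda_\ep$ identifies $V_0^\Lambda$ equivariantly with $V_\ep^\Lambda$, and $\dim V_\ep^-$ is constant. The contractions depend continuously on $(\ep,y)$. Hence so do their fixed points and the vector fields \eqref{E:grad}. The non-zero zeros of these fields stay away from $0$, so they accumulate only at irreducible zeros for $\ep=0$. The claim follows from homotopy invariance of the total index.
\end{proof}

\subsection{A trace formula}
Let $(M,g,A)$ be a closed 3-manifold with a torsion spin$^c$ structure and a connection whose Dirac operator is invertible. Let it bound a spin$^c$ 4-manifold $Z$, and set
\[
w(M,g,A)=\ind_\CC D^+(Z)+\frac18\,\big(\sign Z-c_1^2\big),
\]
using the Atiyah--Patodi--Singer index. This does not depend on $Z$. It is the correction term of \cite{Man} and, in the spin case, that of \cite{MRS} for a product end. The next result plays the role that the splitting theorem of \cite{LRS1} plays in \cite{LRS3}. We prove it directly because $\s$ need not be spin.

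\begin{pro}\label{P:trace}
If $\Sigma$ is a rational homology sphere, then
\[
\Lef\big(\tau_*\,|\,\hmred(\Sigma,\s)\big)+h(\Sigma,\s)=\sum_{\ta\in\TT(\s)}e_0(\ta)+w(\Sigma,g,A).
\]
\end{pro}

\begin{proof}
\emph{Step 1: an invariant perturbation.} Carry out the reduction of Section \ref{S:reduction} on $\Sigma$ itself, with the same large $\Lambda$. This gives a $G$-invariant function $f$ on a manifold $\BB^*/S^1$. An irreducible orbit is fixed by $\tau$ exactly when its points are fixed by some lift in $\TT(\s)$, and that lift is unique. So the fixed point set is a disjoint union indexed by $\ta$. Near the critical set, $f$ restricts on these pieces to the functions $nf_0$.

By \cite{Was}, there are arbitrarily small compactly supported $G$-invariant functions $F$ on $\BB^*/S^1$ such that $f+F$ is Morse. Its restriction to the fixed point set is then Morse too. Since $(V^-)^{\ta}=V_0^-$, we obtain
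\begin{equation}\label{E:fixedcount}
\sum_{\ta}e_0(\ta)=\sum_{\tau\fa=\fa}(-1)^{\dim(N_\fa-V^-)^{\ta}}.
\end{equation}
On the right, $\fa$ runs over the fixed critical orbits of $f+F$, and $\ta$ is the lift that fixes $\fa$.

The function $F\circ p^\Lambda$ is a cylinder function in the sense of \cite[Section 11]{KM}, and it vanishes near the reducibles. Together with the exact form $d\pi^*b$, it defines an invariant tame perturbation $\fq$. For small $F$, compactness confines the perturbed critical points to a neighborhood of the unperturbed ones. The high frequency equation is unchanged, so the irreducible critical points are those of $f+F$ and are non-degenerate.

\emph{Step 2: the reducibles.} Choose admissible perturbations $\fq_\nu\to\fq$, not necessarily invariant. For large $\nu$, their critical points before blowing up correspond bijectively to those of $\fq$. The Floer complex is $\check C=C^o\oplus C^s$, where $C^o$ is generated by the irreducibles. Since $D_A$ is invertible, the definition of the rational grading \cite[Section 28.3]{KM} places the generators of $C^s$ in degrees $-2w,-2w+2,\dots$, where $w=w(\Sigma,g,A)$.

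The map $\tau_*$ is induced by a chain map $\check m$, given by transport by $\tau$ followed by continuation from $\tau_*\fq_\nu$ to $\fq_\nu$. For degree reasons, the differential $\bar\partial$ of the reducible complex vanishes, as does the component $\bar m^s_u$. By the formula for $\check m$ in \cite[Section 25.3]{KM}, its diagonal blocks are therefore $m^o_o$ and $\bar m^s_s$. The map $\bar m$ is the identity: in each degree it counts one point, the projectivization of a complex line, with its complex orientation.

Apply the Hopf trace formula to $\check C$, truncated in a high degree. The image of $\overline{HM}$ in $\widecheck{HM}$ has one generator in each of the degrees $-2h,-2h+2,\dots$, and $\tau_*$ is the identity on it. The quotient is $\hmred$. Hence
\begin{equation}\label{E:hopf}
\Lef(\tau_*)+h(\Sigma,\s)-w=\sum_\fa(-1)^{\dim N_\fa-\dim V^-}\,\langle m^o_o\,\fa,\fa\rangle.
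\end{equation}

\emph{Step 3: the diagonal entries.} The entry at $\fa$ counts continuation trajectories from $\tau\fa$ to $\fa$. As $\nu\to\infty$, these subconverge to broken trajectories for $\fq$. The perturbed functional has the same value at $\tau\fa$ and at $\fa$, so any such limit is constant. Thus for large $\nu$ the entry vanishes unless $\tau\fa=\fa$. In that case all the trajectories are close to the constant one, which is regular, and the implicit function theorem gives exactly one.

Its sign is that of the action of $\tau$ on the orientation line of $\fa$. This line is the determinant line of the linearized equations along a path from a reducible to $\fa$ \cite[Section 20]{KM}. Take the path to be $\ta$-invariant. Up to complex and trivial representations, the index is then the spectral flow $\pm(N_\fa-V^-)$. So the sign is $\det(\ta|N_\fa)\det(\ta|V^-)$.

For a real representation $E$ of $\langle\ta\rangle$, we have $(-1)^{\dim E}\det(\ta|E)=(-1)^{\dim E^{\ta}}$. The right sides of \eqref{E:hopf} and \eqref{E:fixedcount} therefore agree.
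\end{proof}

\section{Eta-invariants of the Dirac and signature operators}\label{S:eta}

\begin{lem}\label{L:eta}
As $\ep\to0$, we have $\eta(D_\ep)\to\eta(D_0)$ and $\eta(B_\ep)\to\eta(B_0)$.
\end{lem}

\begin{proof}
Let $T_\ep$ be either operator. By Lemma \ref{L:linear}, $\Tr\Phi(T_\ep)$ is continuous in $\ep$ for every Schwartz function $\Phi$. We claim that it is constant if $\Phi$ is odd and its Fourier transform is supported in $[-1,1]$.

By finite propagation speed \cite{CGT}, the integral kernel of $\Phi(T_\ep)$ at $(x,x)$ depends only on the geometry of the unit ball about $x$. So for $\ep,\ep'>0$, the difference $\Tr\Phi(T_\ep)-\Tr\Phi(T_{\ep'})$ is a sum of contributions of the tubes $r\le2$. Each of them depends only on the region $r\le3$.

We may therefore compute each contribution on a product $S^2\times S^1$. Cap off the disk $r\le3$ to a sphere, and extend the $d\theta$ term of \eqref{E:conn} by a cutoff, both independently of $\ep$. The spectrum of $B_\ep$ on this product is symmetric, because $z\mapsto-z$ is an orientation reversing isometry. The spectrum of $D_\ep$ is symmetric by separation of variables, because the Dirac operator on $S^2$ twisted by a topologically trivial line bundle has index zero. So the traces on the product vanish. This proves the claim for $\ep>0$, and continuity extends it to $\ep=0$.

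Now let $\vartheta_\ep(t)=\Tr(T_\ep e^{-tT_\ep^2})-\Tr(T_0e^{-tT_0^2})$. Cutting off the Fourier transform writes $\lambda e^{-t\lambda^2}$ as a function $\Phi$ of the above kind plus a remainder. The remainder is bounded in Schwartz space uniformly for $0<t\le1$. By Lemma \ref{L:linear}(2), $|\vartheta_\ep(t)|\le C$ for $t\le1$. For $t\ge1$, the spectral gap gives uniform exponential decay. Hence
\[
\eta(T_\ep)-\eta(T_0)=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}\,\vartheta_\ep(t)\,dt,
\]
and this tends to zero by dominated convergence.
\end{proof}

We next check that the manifold $W$ in \eqref{E:sigma} exists. The stabilizer $H$ of a component of $\pi^{-1}(L)$ acts on a neighborhood $S^1\times D^2$ by two characters, which together generate the cyclic character group of $H$. A change of framing multiplies the second character by any power of the first, so we can make the second faithful. Attaching 2-handles equivariantly with these framings gives a cobordism to a free action. A multiple of a free action bounds, because the bordism group $\Omega_3(BG)$ is finite.

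Normalize $\eta_{\sign}$ so that $\sign Z=\frac13\int_Zp_1-\eta_{\sign}(\partial Z)$. Up to a universal sign, $\eta_{\sign}(Y,g_\ep)$ is $\eta(B_\ep)$, and we use this as the definition when $\ep=0$.

\begin{lem}\label{L:defect}
For any choice of $W$,
\[
n\,\eta_{\sign}(Y,g_0)-\eta_{\sign}(\Sigma,g)=\sigma(\tau)+\sum_j\frac{n\,(n_j^2-1)}{3n_j^2}\,\lk(K_j,K_j').
\]
In particular, $\sigma(\tau)$ does not depend on $W$.
\end{lem}

\begin{proof}
Projecting onto invariant forms shows that the left side is the sum of the equivariant eta-invariants $\eta_\gamma(\Sigma)$ over $\gamma\ne1$. Give $W$ an invariant metric that is a product near the boundary. Donnelly's $G$-signature theorem \cite{Don} says that $m\,\eta_\gamma(\Sigma)$ is the bracket in \eqref{E:sigma}, with $e(F)$ replaced by the integral of the Euler form of the normal bundle.

That integral is the Euler number relative to the parallel framing, which is the preimage of $K_j'$. The covering $\pi^{-1}(K_j)\to K_j$ has degree $n/n_j$, and normal angles upstairs are divided by $n_j$. So replacing the rational longitude by $K_j'$ adds $(n/n_j^2)\lk(K_j,K_j')$ to the total Euler number, for each copy of $\Sigma$ and each non-trivial power of $\gamma_j$. It remains to use $\sum_{k=1}^{n_j-1}\csc^2(\pi k/n_j)=(n_j^2-1)/3$.
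\end{proof}

\begin{pro}\label{P:w}
For $0<\ep\le\ep_0$,
\[
w(\Sigma,g,A)-\sum_{\ta\in\TT(\s)}w(Y,g_\ep,A_\ep(\ta))=\kappa(\tau,\s).
\]
\end{pro}

\begin{proof}
The operators $D_\ep$ are invertible, so the left side does not depend on $\ep$. We compute its limit as $\ep\to0$. Suppose a connection on $M$ differs by $a$ from one with flat determinant, and put $\omega=\frac i\pi a$, so that its Chern form is $d\omega$. The index theorem \cite{APS} and Stokes' theorem give
\[
w=\frac18\int_M\omega\wedge d\omega\ \pm\ \frac12\,\eta(D)-\frac18\,\eta_{\sign},
\]
where the sign is fixed by convention. We have $\eta(D_A)=\sum_{\ta}\eta(D_0(\ta))$, so the Dirac terms cancel in the limit by Lemma \ref{L:eta}. The signature terms tend to $1/8$ of the quantity in Lemma \ref{L:defect}.

The contribution of $b$ to the integral over $\Sigma$ cancels its $n$ contributions over $Y$. There are no cross terms, because $b$ is supported outside the tubes. By \eqref{E:conn}, the Chern form of $A^\flat_\ep$ on the $j$-th tube is $2\alpha_j$ times the Thom form $\frac1{2\pi}d\psi_\ep\wedge d\theta$. So the integrals contribute
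\[
-\frac12\sum_{\ta}\sum_{j,k}\alpha_j(\ta)\,\alpha_k(\ta)\,\lk(K_j,K_k').
\]
As $\ta$ runs over $\TT(\s)$, the weight $\alpha_j$ takes each value in \eqref{E:weights} equally often. Therefore
\begin{equation}\label{E:squares}
\sum_{\ta}\alpha_j(\ta)^2=\frac{n\,(n_j^2-1)}{12\,n_j^2}.
\end{equation}
The self-linking numbers cancel, and what remains is $\kappa(\tau,\s)$.
\end{proof}

\section{Proof of Theorems \ref{T:A} and \ref{T:C}}\label{S:proof}
The proof of Proposition \ref{P:trace}, applied to the identity map of $(Y,g_\ep,A_\ep)$, gives
\[
\lambda(Y,\uu(\ta))=e_\ep(\ta)+w(Y,g_\ep,A_\ep(\ta)).
\]
Sum over $\ta$ with $\ep$ small. Propositions \ref{P:count} and \ref{P:w} yield
\begin{equation}\label{E:master}
\sum_{\ta}e_0(\ta)+w(\Sigma,g,A)=\sum_{\ta}\lambda(Y,\uu(\ta))+\kappa(\tau,\s).
\end{equation}
This identity does not require $b_1(\Sigma)=0$.

\begin{proof}[Proof of Theorem \ref{T:A}]
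Combine \eqref{E:master} with Proposition \ref{P:trace}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:B}]
Summands of $\hmred(\Sigma)$ that are moved by $\tau$ do not contribute to the trace. By Lemma \ref{L:bij}, the pairs $(\s,\ta)$ correspond bijectively to the pairs $(\uu,\alpha)$. This gives the value of $N$. Now sum Theorem \ref{T:A} over $\s$. Every $\uu$ occurs equally often, so the terms $\lambda(Y,\uu)$ add up to $nN\lambda(Y)$. The weights range independently over sets symmetric about zero, so the products $\alpha_j\alpha_k$ with $j\ne k$ add up to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
The orbifold fundamental group of $\Sigma/G$ is the quotient of $\pi_1(X)$ by the class of a regular orbit of the circle action. That orbit has degree $n$ over $S^1$, so the abelianization is $\Z/n$. Hence $Y$ is a rational homology sphere, and there are exactly $n$ equivariant line bundles on $\Sigma$.

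A spin structure on $X$ gives a spin structure $\s$ on $\Sigma$ and a lift of $\tau$ that preserves the spin connection $A^\flat$. After scaling, this lift lies in $\TT(\s)$. By Lemma \ref{L:bij}, the $n$ elements of $\TT(\s)$ are all the equivariant spin$^c$ structures, and they realize each pair $(\uu,\alpha)$ once. As in the previous proof, the right side of \eqref{E:master} equals $n\lambda(Y)+\sigma(\tau)/8$.

It remains to identify the left side with $-\lsw(X)$. Here we follow \cite{Bal} and \cite[Section 5]{LRS3}. We use the conventions of \cite{MRS,LRS1}, in which $\lsw(X)=\#\mathcal M(X)-w(X)$ and $\lsw(S^1\times M)=-\lambda(M)$ for integral homology spheres $M$. Give $X$ the metric $dt^2+g$ and the perturbation pulled back from $b$. Alter $b$ slightly so that the orbifold monopoles are non-degenerate \cite{Bal}; this changes neither $e_0$ nor $w$. The periodic end is the product $[0,\infty)\times\Sigma$, so $w(X)=w(\Sigma,g,A)$. Since $D_A$ is invertible, so is every twist of $\partial_t+D_A$ by a flat unitary connection on $X$. Thus the blown-up moduli space has no reducibles.

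By the energy identity, a monopole on $X$ lifts to a solution on $\R\times\Sigma$ that is constant in temporal gauge. The deck transformation gives a lift of $\tau$ fixing this solution. Its $n$-th power is a gauge transformation fixing an irreducible, hence is the identity. Conversely, an orbifold monopole defines a monopole for the unique spin$^c$ structure on $X$. So $\mathcal M(X)$ is the disjoint union of the $n$ orbifold moduli spaces.

Along a path of circle invariant configurations, the linearized operator is $\partial_t$ plus a self-adjoint operator independent of $t$. It is invertible on every non-zero Fourier mode. Hence $\mathcal M(X)$ is regular, and its signs are the parities of the orbifold spectral flows, up to one universal sign. The convention for $S^1\times M$ makes that sign $-1$. Thus $\#\mathcal M(X)=-\sum_{\ta}e_0(\ta)$, as required.
\end{proof}

\section{Computing the fixed point spectra}\label{S:spectra}
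The construction of $\SWF$ uses a spectral cutoff, which must be large in terms of the geometry. We show that one cutoff works for all $\ep$.

\begin{pro}\label{P:isolate}
For every $R\ge R_0$ there is $\Lambda_0$ with the following property. Let $\ep\in[0,\ep_0]$, $\Lambda_0\le\Lambda\le\Lambda'$, and $Q=(1-s)p_\ep^\Lambda+sp_\ep^{\Lambda'}$ with $s\in[0,1]$. If $x:\R\to V_\ep^{\Lambda'}$ solves
\[
\dot x=-\big(l_\ep x+Q\,\tilde c_\ep(x)\big)
\]
and $\sup\|x\|_4\le R$, then $\|x(t)\|_4<R_0$ for all $t$.
\end{pro}

\begin{proof}
Otherwise there are solutions $x_\nu$ with $\ep_\nu\to\ep$, $\Lambda_\nu\to\infty$, and $\|x_\nu(0)\|_4\ge R_0$. The nonlinear terms are uniformly bounded in $L^2$. By Lemma \ref{L:tail}, $\|(1-p^\mu_{\ep_\nu})x_\nu\|_4\le C\mu^{-1/4}$, with $C$ depending only on $R$.

Fix $\mu$ with $\pm\mu$ not in the spectrum of $P_\ep$. The paths $p^\mu_{\ep_\nu}x_\nu$ are uniformly bounded and uniformly Lipschitz, and they lie in converging finite dimensional spaces. By the Arzel\`a--Ascoli theorem and a diagonal argument in $\mu$, a subsequence of $x_\nu$ converges in $L^4$, locally uniformly in $t$, to a bounded path $x$ in $V_\ep$.

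For large $\nu$ we have $p^\mu_{\ep_\nu}Q_\nu=p^\mu_{\ep_\nu}$. Apply $p^\mu_{\ep_\nu}$ to the equation and pass to the limit, for each $\mu$. This shows that $x$ solves \eqref{E:flow}. But $\|x(0)\|_4\ge R_0$, contradicting Lemma \ref{L:apriori}.
\end{proof}

So for $\Lambda\ge\Lambda_0$, the $L^4$ ball of radius $R$ in $V_\ep^\Lambda$ is an isolating neighborhood for the flow of $-(l_\ep+p_\ep^\Lambda\tilde c_\ep)$. Let $I_\ep^\Lambda$ be its $S^1$-equivariant Conley index.

\begin{proof}[Proof of Theorem \ref{T:D}]
We make three comparisons.

First, for fixed $\ep$, the desuspension $J_\ep$ of $I_\ep^\Lambda$ by $V_\ep^-$ does not depend on $\Lambda\ge\Lambda_0$. Indeed, Proposition \ref{P:isolate} continues the flow on $V_\ep^{\Lambda'}$ from $s=1$ to $s=0$. At $s=0$, the component of $x$ orthogonal to $V_\ep^\Lambda$ evolves linearly, so it vanishes on bounded trajectories. We can therefore scale this component to zero inside $\tilde c_\ep$ without changing the invariant set. The result is the product of the flow on $V_\ep^\Lambda$ with a linear flow.

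Second, fix $\Lambda\ge\Lambda_0$ with $\pm\Lambda$ not in the spectrum of $P_0$. Near $\ep=0$, the spaces $V_\ep^\Lambda$ and $V_\ep^-$ and the vector fields vary continuously. By continuation, $J_\ep\simeq J_0$ for small $\ep$.

Third, fix such an $\ep>0$ and let $\Lambda\to\infty$. The bootstrapping in Lemma \ref{L:apriori} bounds our invariant sets in every Sobolev norm, uniformly in $\Lambda$. Conversely, a ball in a high Sobolev norm lies in some $L^4$ ball, to which Proposition \ref{P:isolate} applies. So for large $\Lambda$ our invariant set is the one used in \cite{Man}, with base connection $A_\ep$. The proof of invariance in \cite{Man} applies to a path of base connections as it does to a path of metrics: the spectral flow of the Dirac operator is compensated by the change in $w$. Hence
\[
J_0\simeq J_\ep\simeq S^{w(Y,g_\ep,A_\ep)\CC}\wedge\SWF(Y,\uu(\ta)).
\]

Now construct $I$ for $(\Sigma,g,A)$ from an $(S^1\times G)$-equivariant index pair, with a large cutoff $\Lambda$. The fixed point set of an index pair is an index pair for the restricted flow, so $I^{\ta}\simeq I_0^\Lambda$. Write $V^-=\R^k\oplus\CC^{a}$ and $(V^-)^{\ta}=\R^{k'}\oplus\CC^{a(\ta)}$ as representations of $S^1$. The equivalences of the theorem hold with
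\[
m=a+w(\Sigma,g,A),\qquad m(\ta)=a(\ta)+w(Y,g_\ep,A_\ep(\ta)).
\]
Since $a=\sum a(\ta)$, Proposition \ref{P:w} completes the proof.
\end{proof}

\section{Applications}\label{S:apps}

\begin{proof}[Proof of Theorem \ref{T:E}]
We use coefficients in $\F_p$. Lidman and Manolescu \cite{LM1} identify the reduced Borel homology of $\SWF$ with $\widecheck{HM}$, as absolutely graded $U$-modules. They also identify its reduced ordinary homology with $\widetilde{HM}$. We may take $I$ to be a finite $(S^1\times G)$-complex \cite{Geba} on which $S^1$ acts semi-freely. Smith's inequality \cite{Bre} says that the total Betti number of a finite complex with an action of a $p$-group is at least that of the fixed point set. Applied to $I^{\ta}\subset I$, it gives the inequality for $\widetilde{HM}$.

For the other inequality, recall that $I^{S^1}\simeq S^k$, and consider the exact sequence
\[
\cdots\to H^*(I/S^1,I^{S^1})\to\tilde H^*_{S^1}(I)\to\tilde H^*_{S^1}(I^{S^1})\to\cdots.
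\]
The last group is a free $\F_p[U]$-module on a generator of degree $k$. The kernel of the second map is the $U$-torsion, which is dual to $\hmred(\Sigma,\s)$. Its image starts in degree $k+2m-2h(\Sigma,\s)$. Therefore
\[
\dim H^*(I/S^1,I^{S^1})=\dim\hmred(\Sigma,\s)+m-h(\Sigma,\s).
\]
The same formula holds for each $I^{\ta}$, with $(Y,\uu(\ta))$ and $m(\ta)$ on the right.

The $G$-fixed point set of $(I/S^1)/I^{S^1}$ is the wedge, over all $n$ lifts, of the spaces $(I^{\ta}/S^1)/(I^{\ta})^{S^1}$. Smith's inequality and Theorem \ref{T:D} now give
\[
\dim\hmred(\Sigma,\s)-\sum_{\ta}\dim\hmred(Y,\uu(\ta))\ge h(\Sigma,\s)-\sum_{\ta}h(Y,\uu(\ta))-\kappa(\tau,\s).
\]
Reverse the orientation of $\Sigma$ and of each $K_j$. The weights and the structures $\uu(\ta)$ are unchanged, while $\sigma(\tau)$ and the linking numbers change sign. By duality, $h$ changes sign and $\dim\hmred$ does not. So the inequality also holds with the right side negated. The statement about $L$-spaces follows, since every $\uu$ occurs by Lemma \ref{L:bij}.
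\end{proof}

The first inequality can be an equality with both terms non-zero. Consider the 7-fold branched cover $\Sigma(2,3,49)\to\Sigma(2,3,7)$. Both Fr{\o}yshov invariants vanish, and the reduced groups have ranks $8$ and $1$ and lie in odd degrees. The covering translation belongs to the circle action, so its Lefschetz number is $-8$. Theorem \ref{T:A} gives $\kappa=-1$, and the inequality reads $8\ge7+1$.

\begin{proof}[Proof of Corollary \ref{C:F}]
Here $n_j=n$, and all the $\gamma_j$ are equal. Write $\alpha_j=(2d_j+1-n)/2n$. Changing the lift adds the same residue to all the $d_j$, so Lemma \ref{L:bij} gives the stated indexing.

Let $W$ be the $n$-fold cover of a 4-manifold bounded by $Y$, branched along a pushed-in connected Seifert surface of $L$. The four-dimensional description of the Tristram--Levine signatures \cite{Viro} gives
\[
-\sum_{\gamma\ne1}\sign(\gamma,W)=\sign W-n\sign(W/G)=\sum_{m=1}^{n-1}\sign_{m/n}(L).
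\]
The branch surface has Euler number zero in its own framing. So it has Euler number $2\sum_{j<k}\lk(K_j,K_k)$ relative to the longitudes of the individual components. Its preimage has $1/n$ times that number. Hence
\[
\sigma(\tau)=\sum_{m=1}^{n-1}\sign_{m/n}(L)+\frac{2(n^2-1)}{3n}\sum_{j<k}\lk(K_j,K_k).
\]
The difference $\alpha_j-\alpha_k$ equals $d_{jk}/n$ for $n-d_{jk}$ of the lifts, and $(d_{jk}-n)/n$ for the others. Together with \eqref{E:squares}, this gives
\[
\sum_{\ta}\alpha_j\alpha_k=\frac{n^2-1}{12n}-\frac{d_{jk}(n-d_{jk})}{2n}.
\]
Substitute both formulas into Theorem \ref{T:A}.
\end{proof}

Finally, let $n=2$ and $W/G=D^4$. The orientation of $L$ determines the spin structure on $\Sigma$ that extends over $W$. The weight of a lift of $\tau$ to the spinors of $W$ is constant along the connected oriented fixed surface. So all the $\alpha_j$ agree, and this spin structure is $\s_0$, as claimed in the introduction.

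\end{document}
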